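\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\KK}{\mathbb K}
\renewcommand{\P}{\mathbb P}
\renewcommand{\k}{\mathsf k}
\newcommand{\Cy}{\mathsf C}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bul}{\bullet}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Sdim}{Sdim}
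\DeclareMathOperator{\LSdim}{\underline{\mathrm{Sdim}}}
\DeclareMathOperator{\USdim}{\overline{\mathrm{Sdim}}}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Diagonal dimension and Serre dimension]{Diagonal dimension and Serre dimension: dg algebras, tensor powers of path algebras and products of orbifold projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the diagonal dimension of a smooth and compact dg algebra on both sides by its Serre dimensions. Over any field it is at least the lower Serre dimension. Over an algebraic extension of $\Q$ it is at most the upper Serre dimension plus one. The same holds over a perfect field of positive characteristic if the upper Serre dimension is at least two. As an application, we find the diagonal dimension of all tensor powers of path algebras of type $A$ over all fields. It equals the integer part of the Serre dimension plus one, with exactly two exceptions, both in characteristic two.
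\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{EL} Elagin and Lunts compare several notions of dimension for triangulated categories, and in \cite{El} Elagin computes them in examples. He proves that the Rouquier dimension and both Serre dimensions of an orbifold projective line are equal to one. For tensor powers of path algebras he finds the Serre dimension and bounds the other two dimensions. The gap between these bounds grows linearly with the exponent. In this paper we prove general inequalities between the dimensions, and use them to compute the diagonal dimension exactly.

We recall the definitions. Let $A\ne0$ be a smooth and compact dg algebra over a field $\k$. Its Rouquier dimension $\Rdim(A)$ is the least generation time of a generator of $\Perf A$. Its diagonal dimension $\Ddim(A)$ is the least number of cones needed to build the diagonal bimodule from one bimodule $F\boxtimes G$, with $F$ and $G$ perfect. Sums, shifts and direct summands are free of charge. The lower and upper Serre dimensions $\LSdim(A)\le\USdim(A)$ are the rates at which the top and the bottom cohomology of $S^m(A)$ move to the left, where $S$ is the Serre functor. When they agree we write $\Sdim(A)$. Let $B_m$ be the path algebra of the linearly oriented quiver of type $A_m$, and let $B_m^n=B_m^{\otimes n}$.

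The examples in \cite{El} lead to the following questions.
\begin{enumerate}
\item Do the inequalities $\Rdim\le\USdim$ and $\LSdim\le\Ddim$, observed there, always hold? Does $\USdim$ also bound $\Ddim$ from above?
\item What is the diagonal dimension of $B_m^n$?
\item What are the dimensions of a product of orbifold projective lines?
\end{enumerate}

\medskip
(1) Our main result is the following.

\begin{theorem}[See Propositions \ref{prop_lower} and \ref{prop_upper}]
\label{theorem_main}
Let $A\ne0$ be a smooth and compact dg algebra over $\k$, and let $n$ be a positive integer with $n>\USdim(A)$.
\begin{enumerate}
\item[(a)] For any field $\k$ one has $\LSdim(A)\le\Ddim(A)$.
\item[(b)] If $\k$ is algebraic over $\Q$, then
$$\Ddim(A)\le n,\qquad \Rdim(A)\le n-1.$$
\item[(c)] If $\k$ is perfect of positive characteristic, then
$$\Ddim(A)\le\max(n,3),\qquad \Rdim(A)\le\max(n-1,3).$$
\end{enumerate}
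The bounds in \textup{(b)} and \textup{(c)} persist under any extension of the base field.
\end{theorem}

In particular, suppose that $\Sdim(A)=c>0$ is not an integer. Then $\Ddim(A)=\lceil c\rceil$ in case (b), and also in case (c) if $c>2$.

The bounds for $\Ddim$ are attained, and the constant $3$ in them cannot be lowered, by Theorem~\ref{theorem_powers}. The bound for $\Ddim$ in (b) fails over general fields of characteristic zero, see Remark~\ref{remark_KS}. Our method does not give $\Rdim\le\USdim$ in positive characteristic when $\USdim<3$, nor for algebras that are not defined over a field as in (b) or (c).

\medskip
(2) By \cite[Prop. 7.2]{El} one has
$$\lfloor n/3\rfloor\le\Ddim(B_2^n)\le\lceil n/2\rceil,\qquad
\lfloor n/2\rfloor\le\Ddim(B_3^n)\le\lceil 2n/3\rceil.$$
The exact value is found there only for algebras derived equivalent to a Dynkin quiver. We find it in all cases.

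\begin{theorem}[See Propositions \ref{prop_powers} and \ref{prop_exceptions}]
\label{theorem_powers}
Let $\k$ be any field, $m\ge2$ and $n\ge1$. Then
$$\Ddim(B_m^n)=\left\lfloor n\cdot\frac{m-1}{m+1}\right\rfloor+1,$$
with two exceptions: if $\chr\k=2$, then $\Ddim(B_2^5)=\Ddim(B_4^3)=3$.
\end{theorem}

For example, we have the following values.
$$
\begin{array}{|l||c|c|c|c|c||c|c||c|}
\hline
 & B_2^3 & B_2^5 & B_2^6 & B_2^8 & B_2^{3k} & B_3^5 & B_3^{2k} & B_4^3\\
\hline
\Sdim & 1 & 5/3 & 2 & 8/3 & k & 5/2 & k & 9/5\\
\hline
\Ddim,\ \chr\k\ne2 & 2 & 2 & 3 & 3 & k+1 & 3 & k+1 & 2\\
\hline
\Ddim,\ \chr\k=2 & 2 & 3 & 3 & 3 & k+1 & 3 & k+1 & 3\\
\hline
\end{array}
$$
Products with unequal factors are treated in Proposition~\ref{prop_mixed}.

\medskip
(3) Recall that an orbifold projective line with multiplicities $r_i$ is \emph{domestic} if $\sum(1-1/r_i)<2$. By a dimension of an orbifold we mean that of its bounded derived category of coherent sheaves.

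\begin{theorem}[See Prop. \ref{prop_orbifold}]
\label{theorem_orbifold}
Let $\k$ be algebraic over $\Q$, or perfect of positive characteristic. Let $\X$ be a product of $d$ orbifold projective lines. Then $\Ddim(\X)=d$ if all factors are domestic, and $\Ddim(\X)=d+1$ otherwise. If $\chr\k=0$ or $d\ne2$, then also $\Rdim(\X)=\Sdim(\X)=d$.
\end{theorem}

\medskip
The closest earlier results are the following. Olander \cite{Ol} found the diagonal dimension of curves, and Bhaduri, Goldberg and Robotis \cite{BGR} that of orbifold curves. The upper bounds for tensor products in \cite{BFK} and \cite{El} come from grouping the factors into Dynkin quivers. Khromenkov and Pirozhkov \cite{KP} extend Elagin's argument for Rouquier dimension to categories glued from curves.

Our method is different. If $\USdim(A)<\LSdim(Z)$, we try to exhibit the identity functor of $\Perf A$ as a summand of a functor passing through $\Perf Z^{\op}$. For this it is enough to write one Hochschild class as the trace of a twisted endomorphism. Such traces come from K-theory, as in the work of Dundas and McCarthy \cite{DM} and of Lindenstrauss and McCarthy \cite{LM}. We compute the relevant K-theory by topological cyclic homology. Our algebras are not connective, and we resolve them by connective ones; this idea is due to Levy and Sosnilo \cite{LS}. In characteristic $p$ the cyclotomic Frobenius gives an obstruction. It vanishes if $Z$ does not lift to $\Z/p^2$, and we construct such $Z$ in dimension three. In smaller dimension the obstruction produces the exceptions in Theorem~\ref{theorem_powers}.

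The paper is organized as follows.

In Section~\ref{section_prelim} we fix notation and state the results that we quote.

In Section~\ref{section_traces} we realize Hochschild classes as traces.

In Section~\ref{section_nonliftable} we construct the non-liftable algebra.

In Section~\ref{section_comparison} we prove Theorem~\ref{theorem_main}, and in Section~\ref{section_orbifold} we prove Theorem~\ref{theorem_orbifold}.

In Sections~\ref{section_powers} and~\ref{section_exceptions} we prove Theorem~\ref{theorem_powers}.

\section{Preliminary material}
\label{section_prelim}

\subsection{Bimodules and dimensions}

Modules are right modules, all functors are derived, and $\hom$ stands for $R\Hom$. We regard dg categories as stable $\infty$-categories. For a complex $X$, let $\sup X$ be the top degree of its cohomology. Homotopy groups and Hochschild homology are indexed homologically. We call $X$ \emph{$w$-connective} if $\pi_iX=0$ for $i<w$, and \emph{connective} if this holds for $w=0$.

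We identify an $A$-bimodule $M$ with the functor $X\mapsto MX=X\otimes_AM$, and write $M^m$ for its $m$-th power. Put $A^e=A^{\op}\otimes A$ and $\HH(A,M)=A\otimes_{A^e}M$.

Let $A$ be smooth and compact. The Serre bimodule $S=A^*$ has inverse $S^{-1}=A^!=\hom_{A^e}(A,A^e)$. By \cite[Prop. 5.5]{EL} and Serre duality,
\begin{equation}
\label{eq_sdim}
\LSdim(A)=-\lim_{m\to\infty}\frac{\sup S^m}{m},\qquad
\USdim(A)=\lim_{m\to\infty}\frac{\sup S^{-m}}{m}.
\end{equation}
One has $\HH(A,M)=\hom_{A^e}(A^!,M)$. Hence $\HH(A,S^{-1}M)$ is the Hochschild cohomology complex of $M$, and $\HH(A,S^q)$ is dual to $\HH(A,S^{-q})$. We denote by
$$\xi_A\in\HH_0(A,A^!),\qquad \tau_A\colon\HH(A,A^*)\to\k$$
the identity of $A^!$ and the evaluation at $1\in A$.

The following facts from \cite{EL,El} are used without comment. Serre dimensions are additive under tensor product, and $\Ddim$ is subadditive. One has $\Rdim\le\Ddim$. These two dimensions are the same for $A$ and $A^{\op}$, and do not grow on passing to an admissible subcategory. Extension of the base field does not increase $\Ddim$. If $Z$ is a path algebra with relations of an ordered quiver of length $n$, then
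\begin{equation}
\label{eq_length}
\Ddim(Z)\le n,\qquad\Rdim(Z\otimes B_m)\le n
\end{equation}
by \cite[Prop. 5.5, Lemma 5.6]{El}.

Let $W(U)$ be the Kronecker algebra with space of arrows $U$, and put $W_a=W(\k^a)$. If $\dim U\ge2$, then $\Sdim W(U)=1$. Since $\Perf W_2^{\otimes r}\cong D^b(\coh(\P^1)^r)$, we have $\Rdim(W_2^{\otimes r})\ge r$ by \cite[Prop. 7.16]{Rou}.

For a dg algebra $C$, let $\BAR_{\le n}$ be the part of the bar resolution $\BAR$ formed by the terms $C\otimes C^{\otimes j}\otimes C$ with $j\le n$. The corresponding Hochschild chains are said to have \emph{length $\le n$}.

\begin{lemma}
\label{lemma_bar}
Suppose $\Ddim(A)\le n$. Then $\Perf A$ has a generator $G$ such that, for $C=\hom(G,G)$, the map $\BAR_{\le n}\to C$ has a section in $D(C^e)$. In particular, every class in $\HH_\bul(C,M)$ is represented by a cycle of length $\le n$. One may replace $G$ by any $G\oplus G'$.
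\end{lemma}
\begin{proof}
If $G$ is large enough, $C$ is built from $C^e$ by $n$ cones. The bar complex of $H^\bul(C)$ is exact, so the maps $\BAR/\BAR_{\le j-1}\to\BAR/\BAR_{\le j}$ vanish on cohomology for $j\ge0$. By the ghost lemma, the composition $C\to\BAR/\BAR_{\le n}$ of $n+1$ such maps is zero.
\end{proof}

\subsection{Topological Hochschild homology}

We refer to \cite{NS} for the definitions. Put $\Lambda=\THH(\k)$. The spectrum $\THH(A,M)$ is a $\Lambda$-module, and
\begin{gather*}
\THH(A,M)\otimes_\Lambda\k=\HH(A,M),\\
\THH(A\otimes Z,M\otimes N)=\THH(A,M)\otimes_\Lambda\THH(Z,N).
\end{gather*}
Note that $\THH(A,A^e)=\Lambda\otimes_\k A$. So if $A$ is compact and $M$ is perfect, then $\THH(A,M)$ is bounded below, and it has the same connectivity as $\HH(A,M)$.

Let $\T$ be the circle group and $\Cy_m\subset\T$ the subgroup of order $m$. For a ring spectrum $R$, the spectrum $\TC(R)$ is the fiber of
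$$\can-\varphi\colon\ \THH(R)^{h\T}\to\prod_{p}\bigl(\THH(R)^{t\Cy_p}\bigr)^{h\T},$$
where $\can$ is the canonical map and $\varphi$ is the Frobenius. For a $\k$-algebra, only the factor with $p=\chr\k$ can be nonzero. We use two standard computations.

\smallskip
\textbf{(T1)} If $\k$ is algebraic over $\Q$, then $\Lambda=\k$. If $\k$ is perfect of characteristic $p$, then $\pi_\bul\Lambda=\k[\sigma]$ with $\sigma\in\THH_2(\F_p)$. The class $\sigma$ lifts to $u\in\pi_2\THH(\F_p)^{h\T}$, and $\k$ is equivariantly the cone of $u$ on $\Lambda$. In the ring
$$\pi_\bul\bigl(\THH(\F_p)^{t\Cy_p}\bigr)^{h\T}=\Z_p[t^{\pm1}],\qquad\deg t=-2,$$
one has $\can(u)=pt^{-1}$, while $\varphi(u)$ is invertible. The Frobenius identifies $\Lambda[\sigma^{-1}]$ with $\Lambda^{t\Cy_p}$. See \cite[Section IV.4]{NS} and \cite[Section 6]{BMS}.

\smallskip
\textbf{(T2)} For the trivial square-zero extension $C\oplus M[-1]$ there is a decomposition by weight
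$$\THH(C\oplus M[-1])=\THH(C)\oplus\bigoplus_{m\ge1}T_m,\qquad
T_m=\mathrm{Ind}_{\Cy_m}^{\T}\THH(C,M^m)[-1].$$
It is natural in $M$ and $\Lambda$-linear, and the Frobenius maps $T_m$ to $T_{pm}^{t\Cy_p}$. See \cite[Section 4]{Ra} and \cite[Appendix A]{AMMN}.

\subsection{K-theory}

Let $K^{\inf}$ be the fiber of the cyclotomic trace from non-connective K-theory to $\TC$. It is a localizing invariant: it takes exact sequences of stable categories to fiber sequences, see \cite{BGT}.

\smallskip
\textbf{(K1)} Let $R\to R'$ be a map of connective ring spectra which is surjective on $\pi_0$ with nilpotent kernel. Then $K^{\inf}(R)\to K^{\inf}(R')$ is an equivalence \cite[Th. 7.0.0.2]{DGM}.

\smallskip
\textbf{(K2)} Let $M$ be an $R$-bimodule and $T_R(M)$ its tensor algebra. For any localizing invariant $E$ one has $E(R\oplus M[-1])=E(R)\times_{E(T_R(M))}E(R)$, see \cite[Th. D]{LT}.

\smallskip
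\textbf{(K3)} Consider the category of pairs $(E,a)$ with $E\in\Perf R$ and $a\colon E\to ME$. In it,
\begin{equation}
\label{eq_pairs}
\hom((E,0),(E',0))=\hom(E,E')\oplus\hom(E,ME')[-1].
\end{equation}
Its thick subcategory $\NN(R,M)$ generated by $(R,0)$ is equivalent to $\Perf(R\oplus M[-1])$, naturally in $M$. See \cite[Section 4]{LT}.

\section{Traces of twisted endomorphisms}
\label{section_traces}

In this section $C$ is a smooth and compact dg algebra, and $M$ is an invertible bimodule such that $\sup M^m\to-\infty$ as $m\to\infty$.

\begin{prop}
\label{prop_traces}
Let $x\in\THH_0(C,M)$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\chr\k=0$;
\item[(ii)] $\chr\k=p$ and $\sigma x=0$;
\item[(iii)] $\chr\k=p$ and $\HH(C,M^q)$ is connective for $q=p,p^2,\ldots$
\end{enumerate}
Then the image $\bar x$ of $x$ in $\HH_0(C,M)=\Hom(C^!,M)$ factors through a bimodule $F\boxtimes G$ with $F\in\Perf C^{\op}$ and $G\in\Perf C$.
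\end{prop}

The proof rests on the next lemma, which is proved at the end of the section. Let $\Theta(R,M)$ be the fiber of $K^{\inf}(R\oplus M[-1])\to K^{\inf}(R)$.

\begin{lemma}
\label{lemma_kinf}
One has $\Theta(C,M)=0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop_traces}]
Let $\widetilde K_0(M)$ and $\widetilde{\TC}_0(M)$ be the relative groups of $C\oplus M[-1]\to C$. In the notation of (T2), the spectrum $T_1$ is induced from the trivial group. Hence the transfer identifies $\THH(C,M)$ with $T_1^{h\T}$. Let $x_0\in\pi_0T_1^{h\T}$ correspond to $x$. Since $T_1^{t\Cy_p}=0$, we have $\can(x_0)=0$.

We claim that $x_0$ is the weight one component of an element of $\widetilde{\TC}_0(M)$. In case (i) there is nothing to check.

In case (ii) the projection formula for the transfer gives $ux_0=0$. So $\varphi(u)\varphi(x_0)=0$, and $\varphi(x_0)=0$ by (T1). Thus $x_0$ is killed by $\can-\varphi$.

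In case (iii) the spectra $T_q$, $q=p,p^2,\ldots$, are $(-1)$-connective, and their homotopy groups are killed by $p$. By \cite[Lemma II.4.2]{NS} we have $(T_q^{t\Cy_p})^{h\T}=T_q^{t\T}$. The fiber $(T_q)_{h\T}[1]$ of $\can\colon T_q^{h\T}\to T_q^{t\T}$ is connective, so $\can$ is surjective on $\pi_0$. Choose inductively $x_e\in\pi_0T_{p^e}^{h\T}$ with $\can(x_e)=\varphi(x_{e-1})$. The connectivity of $T_m$ tends to infinity, so $\bigoplus T_m=\prod T_m$. The sum $\sum x_e$ is therefore defined, and it is killed by $\can-\varphi$. This proves the claim.

By Lemma~\ref{lemma_kinf}, we conclude that $x$ is in the image of the map $\widetilde K_0(M)\to\pi_0T_1^{h\T}=\THH_0(C,M)$. This map is defined for any bimodule and is natural.

Let $M\to M'$ be the cone of $\bigoplus F\boxtimes G\to M$, where the sum is over all morphisms from products of perfect modules. A morphism $a\colon E\to ME$ with $E$ perfect is the same as a morphism $E^\vee\boxtimes E\to M$. Hence its composition with $ME\to M'E$ vanishes. So the functor $\NN(C,M)\to\NN(C,M')$ takes each $(E,a)$ to an object isomorphic to $(E,0)$, and $\widetilde K_0(M)\to\widetilde K_0(M')$ is zero. By naturality, $\bar x$ vanishes in $\HH_0(C,M')$. Since $C^!$ is perfect, $\bar x$ factors through a finite sum $\bigoplus F_i\boxtimes G_i$. This is a summand of $(\bigoplus F_i)\boxtimes(\bigoplus G_i)$.
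\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_kinf}]
We use a finite resolution by connective algebras, following the idea of \cite{LS}. Let $R$ be any dg algebra and $M$ a bimodule which is perfect as a right module. Put $D^{\le i}=\{X\in D(R)\mid\sup X\le i\}$. For $c\ge0$, call $(R,M)$ \emph{$c$-good} if
\begin{enumerate}
\item[(G1)] $R\in D^{\le c}$, and any morphism from a perfect module to an object of $D^{\le0}$ factors through a perfect module in $D^{\le c}$;
\item[(G2)] $MD^{\le0}\subset D^{\le0}$, and $M^mD^{\le0}\subset D^{\le-1}$ for some $m$.
\end{enumerate}
By (K3), $\Theta$ is Morita invariant. We show that $(C,M)$ is Morita equivalent to a good pair. Then we prove by induction on $c$ that $\Theta$ vanishes on $c$-good pairs.

\smallskip
\emph{Step 1: reduction to a good pair.} Since $C$ is smooth, $\sup(X\otimes_CY)$ exceeds $\sup X+\sup Y$ by at most a constant. Hence there is $m$ with $\sup M^mX\le\sup X-1$ for all $X\in D(C)$. Let $R$ be the dg endomorphism algebra of $\bigoplus_{i=0}^{m-1}M^{-i}C$. Under the equivalence $D(R)\cong D(C)$, the class $D^{\le0}$ consists of those $X$ with $\sup M^iX\le0$ for $0\le i<m$. This gives (G2).

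The algebra $R$ is smooth and compact. So for some $b\ge0$ its diagonal is a summand of a finite iterated extension of bimodules $R^e[i]$ with $i\ge-b$. Hence any $X\in D^{\le0}$ is a summand of a semi-free module with generators in degrees $\le b$. A morphism from a perfect module to this semi-free module factors through a semi-free submodule on finitely many of the generators. This gives (G1) with $c=b+\sup R$.

\smallskip
\emph{Step 2: the case $c=0$.} Here $R$ and $M$ are connective and $\pi_0M^m=0$. So (K1) applies to $T_R(M)\to R$, and $\Theta(R,M)=0$ by (K2).

\smallskip
\emph{Step 3: embedding into a connective algebra.} Let $(R,M)$ be $c$-good with $c\ge1$. Put
$$\VV=\{V\in D(R)\mid\Hom(V,D^{\le-1})=0\},\qquad\PP=\VV\cap D^{\le0}.$$
Every module $X$ fits in a triangle $V\to X\to X'$ with $V\in\VV$ and $X'\in D^{\le-1}$. It is obtained by repeatedly killing the cohomology in degrees $\ge0$, see \cite{Pa}. So $(\VV,D^{\le0})$ is a weight structure. Consequently, any object of $\VV[b]\cap D^{\le a}$ has a filtration with successive factors $P_i[i]$, where $P_i\in\PP$ and $-a\le i\le b$, see \cite[Section 1.5]{Bo}.

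This applies to $R\in\VV\cap D^{\le c}$. Let $P^{(0)}$ be the sum of the resulting objects $P_i$. Since $M$ is perfect as a right module, its right adjoint takes $D^{\le-b}$ to $D^{\le0}$ for some $b$. Hence $M\PP\subset\VV[b]\cap D^{\le0}$. Inductively, let $P^{(j+1)}$ be the sum of the $b+1$ objects $P_i$ obtained from $MP^{(j)}$. Put $P=\bigoplus_jP^{(j)}\in\PP$. As $b$ does not depend on $j$, the thick subcategory $\langle P\rangle$ contains $MP$. It also contains $R$.

Let $R'=\hom(P,P)$. The functor $M$ acts on $\Perf R'=\langle P\rangle$ by a bimodule $M'$, with $M'^i=\hom(P,M^iP)$. Thus $R'$ and $M'$ are connective, and $M'^m$ is $1$-connective. A connective $R'$-module is a filtered colimit of finite iterated extensions of modules $R'[i]$, $i\ge0$. So $(R',M')$ is $0$-good.

Let $R''$ be the dg endomorphism algebra of $P$ in $\langle P\rangle/\Perf R$, and let $M''$ be the bimodule induced by $M$. For $X,Y\in\langle P\rangle$, morphisms in the quotient are given by
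\begin{equation}
\label{eq_quotient}
\hom_{R''}(X,Y)=\colim_{E\to Y}\hom(X,Y/E),\qquad E\in\Perf R.
\end{equation}
The filtered colimits of $Y/E$ and of $M(Y/E)$ in $D(R)$ are zero. So by \eqref{eq_pairs} the ind-object $\{(Y/E,0)\}$ is right orthogonal to $\NN(R,M)$. It therefore computes morphisms to $(Y,0)$ in $\NN(R',M')/\NN(R,M)$. Likewise, $\{M(Y/E)\}$ computes morphisms to $MY$ in $\Perf R''$. Using \eqref{eq_pairs} again, we see that
$$\NN(R,M)\to\NN(R',M')\to\NN(R'',M'')$$
is exact up to idempotent completion. By Step 2, $\Theta(R,M)=\Theta(R'',M'')[-1]$.

\smallskip
\emph{Step 4: the pair $(R'',M'')$ is $(c-1)$-good.} Let $Y$ be a finite iterated extension of objects $P[i]$, $i\ge0$. Then $Y\in D^{\le0}$. By (G1), the complex $\colim_{E\to Y}\hom(P,E)$ has cohomology in degrees $\le c$. The complex $\hom(P,Y)$ has cohomology in degrees $\le0$. By \eqref{eq_quotient}, the image $\bar Y$ of $Y$ in $\Perf R''$ satisfies $\sup\bar Y\le c-1$. In particular, $\sup R''\le c-1$.

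A connective $R''$-module is connective over $R'$, so it is a filtered colimit of such objects $Y$. Applying the localization $D(R')\to D(R'')$, we write it as a filtered colimit of the objects $\bar Y$. This proves (G1).

Restriction of scalars identifies $D(R'')$ with the kernel of the functor $-\otimes_{R'}P\colon D(R')\to D(R)$. This functor intertwines $M'$ and $M$. So $M'$ preserves $D(R'')$ and restricts to $M''$ on it. Hence (G2) for $M''$ follows from (G2) for $M'$.
\end{proof}

\section{An algebra that does not lift modulo $p^2$}
\label{section_nonliftable}

In this section $\k=\F_p$. A \emph{lift} of an algebra is a flat $\Z/p^2$-algebra which reduces to it modulo $p$.

\begin{prop}
\label{prop_Z}
There is a path algebra with relations $Z_0$ of an ordered quiver of length $3$ such that $\Sdim(Z_0)=3$, and a class $\beta_0\in\THH_0(Z_0,Z_0^*)$ such that $\tau_{Z_0}(\beta_0)=1$ and $\sigma\beta_0=0$.
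\end{prop}

We start from the classical fact that the plane $\P^2(\F_p)$ does not lift. It was used to produce non-liftable varieties in \cite{AZ}.

\begin{lemma}
\label{lemma_R}
There is a finite-dimensional algebra $R$ which has no lift and is spanned by invertible elements.
\end{lemma}
\begin{proof}
Take the quiver with vertices $1,2$ and the space of arrows $V=\F_p^3$ from $1$ to $2$. For each line $\ell\subset V$ add a vertex and an arrow $a_\ell$ from it to $1$. For each plane $H\subset V$ add a vertex and an arrow $b_H$ from $2$ to it. Let $R_0$ be the path algebra with relations $\ell\cdot a_\ell=0$ and $b_H\cdot H=0$.

Suppose $R_0$ has a lift. Lift the idempotents and the arrows $a_\ell,b_H$. We get a free module $\widetilde V$, and the kernels of multiplication by $a_\ell$ and $b_H$ are summands $\widetilde\ell,\widetilde H\subset\widetilde V$ lifting $\ell,H$. If $\ell\subset H$, the map $b_H\widetilde V\to b_H\widetilde Va_\ell$ of free modules is bijective modulo $p$. So it is bijective, and $\widetilde\ell\subset\widetilde H$.

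Thus all points and lines of $\P^2(\F_p)$ lift compatibly with incidence. Choose coordinates in which the three coordinate points and $(1:1:1)$ lift to themselves. In the affine chart, vertical lines, horizontal lines and lines of slope $1$ lift to lines of the same direction. The diagonal lifts to itself. So $(a,b)$ lifts to $(f(a),f(b))$ for some $f\colon\F_p\to\Z/p^2$, and $f(a+1)-f(a)=f(1)-f(0)=1$. Summing over $a$ gives $p=0$ in $\Z/p^2$, a contradiction.

Let $R$ be the algebra of $2\times2$ matrices over $R_0$. It is spanned by invertible elements. It has no lift, since idempotents lift and $R_0$ is a corner of $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_Z}]
Let $r_0=1,r_1,\ldots,r_s$ be invertible elements spanning $R$. Let $\Gamma$ be the product of the free groups on $g_1,\ldots,g_s$ and on $h_1,\ldots,h_s$, and put $g_0=h_0=1$. The group $\Gamma$ acts on $U=R\oplus\F_p$. On $R$ the elements $g_i$ and $h_i$ act by left and right multiplication by $r_i$, and on $\F_p$ they act trivially.

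Grade $Q=W_{s+1}\otimes W_{s+1}$ by $\Gamma$, giving the arrows of the two factors the degrees $g_0,\ldots,g_s$ and $h_0,\ldots,h_s$. Let $Z_0=W(U)\otimes Q$ with the product
\begin{equation}
\label{eq_twist}
(w\otimes q)(w'\otimes q')=w\cdot|q|(w')\otimes qq',
\end{equation}
where $|q|\in\Gamma$ is the degree of $q$. Its quiver is a cube with multiple edges, and has length $3$.

\smallskip
\emph{Serre dimension.} Let $X$ be an equivariant $W(U)$-bimodule and $Y$ a graded $Q$-bimodule. Formula \eqref{eq_twist} makes $X\otimes Y$ a $Z_0$-bimodule, and gives an isomorphism
$$(X\otimes Y)\otimes_{Z_0}(X'\otimes Y')\cong(X\otimes_{W(U)}X')\otimes(Y\otimes_QY').$$
This holds for derived products too, since the bar resolutions are equivariant and graded respectively. Evaluation at $1\otimes1$ is a functional on $W(U)^*\otimes Q^*$ which kills commutators with $Z_0$ and gives a perfect pairing with $Z_0$. So $Z_0^*\cong W(U)^*\otimes Q^*$. The powers of $Z_0^*$ thus have the same cohomology as for the untwisted product, and $\Sdim(Z_0)=3$.

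\smallskip
\emph{The algebra $Z_0$ has no lift.} Suppose it has one. The algebra $Z_0$ is graded by the abelian group $\Gamma^{\mathrm{ab}}\times\Z^3$, where $\Z^3$ counts the arrows in the three directions. Lift this grading to the underlying free module. The components of nonzero degree of the multiplication are divisible by $p$. Hence the degree zero component is associative, and we may assume that the lift is graded.

Lift the vertex idempotents, and lift homogeneously the arrows of the two copies of $Q$ in $Z_0$. Over each vertex $v$ of $Q$ we get a free module $\widetilde U_v$ lifting $U$. An arrow $a\colon v\to v'$ of $Q$ gives an isomorphism $\rho(a)\colon\widetilde U_v\to\widetilde U_{v'}$, defined by $aw=\rho(a)(w)a$. It lifts the action of $|a|$.

Write the relations of $Q$ as $y_j'x_i=x_i'y_j$, with $|x_i|=|x_i'|=g_i$ and $|y_j|=|y_j'|=h_j$. The homogeneous components containing these paths have rank one. So the relations hold in the lift up to invertible scalars, and $\rho(y_j')\rho(x_i)$ is proportional to $\rho(x_i')\rho(y_j)$. It follows that the operators
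$$\widetilde g_i=\rho(x_0)^{-1}\rho(x_i),\qquad\widetilde h_j=\rho(y_0)^{-1}\rho(y_j)$$
lift $g_i,h_j$ and satisfy $\widetilde g_i\widetilde h_j=\lambda_{ij}\widetilde h_j\widetilde g_i$ for some scalars $\lambda_{ij}$.

Lift the decomposition of $U$ to a decomposition of modules $\widetilde R\oplus\Z/p^2$. The off-diagonal blocks of our operators are divisible by $p$, so the diagonal blocks multiply separately. The blocks of size one show that $\lambda_{ij}=1$. So the blocks of $\widetilde g_i$ and $\widetilde h_j$ on $\widetilde R$ commute.

Let $R_1\subset\End\widetilde R$ be generated by the blocks of the $\widetilde g_i$, and let $e\in\widetilde R$ lift $1$. By Nakayama's lemma, $e$ is a cyclic vector for the $\widetilde g_i$, and also for the $\widetilde h_j$. The first property makes the map $R_1\to\widetilde R$, $r\mapsto re$, surjective. The second makes it injective. Thus $R_1$ is a lift of $R$, contrary to Lemma~\ref{lemma_R}.

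\smallskip
\emph{The class $\beta_0$.} Let $\beta_0$ be the class of a functional $f\in Z_0^*$ with $f(1)=1$. For discrete rings and bimodules, $\THH$ is Mac Lane homology. So $\THH_2(Z_0,Z_0^*)$ is dual to the second Mac Lane cohomology of $Z_0$ with coefficients in $Z_0$. The latter classifies square-zero extensions of rings $0\to Z_0\to\widetilde Z\to Z_0\to0$, see \cite[Chapter 13]{Lo}.

The class $\sigma\beta_0$ is the image of $\sigma$ under the map of pairs $(\F_p,\F_p)\to(Z_0,Z_0^*)$ given by $f$. So it pairs nontrivially with $\widetilde Z$ only if the element $p\cdot1$ of the ideal $Z_0\subset\widetilde Z$ is nonzero. This element lies in the center of $Z_0$, which is $\F_p$. If it were nonzero, $\widetilde Z$ would be a lift of $Z_0$. Hence $\sigma\beta_0=0$.
\end{proof}

\section{Comparison of dimensions: Rouquier, diagonal, Serre}
\label{section_comparison}

Let $A$ and $Z$ be nonzero smooth and compact dg algebras. We say that a class $x\in\THH_0(A\otimes Z,A^!\otimes Z^*)$ \emph{lies over $\xi_A$} if it is sent to $\xi_A$ by
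$$\THH(A\otimes Z,A^!\otimes Z^*)\to\HH(A,A^!)\otimes\HH(Z,Z^*)\xrightarrow{1\otimes\tau_Z}\HH(A,A^!).$$
We denote by $\beta_Z\in\THH_0(Z,Z^*)$ the class of some $f\in H^0(Z^*)$ with $f(1)=1$.

\begin{prop}
\label{prop_compare}
Suppose $\USdim(A)<\LSdim(Z)$. Suppose some class lying over $\xi_A$ satisfies one of the conditions of Proposition~\ref{prop_traces}. Then
$$\Ddim(A)\le\Ddim(Z),\qquad\Rdim(A)\le\Rdim(Z),$$
and the same holds after any extension of the base field.
\end{prop}
\begin{proof}
Put $C=A\otimes Z$ and $M=A^!\otimes Z^*$. By \eqref{eq_sdim} we have $\sup M^m\to-\infty$. By Proposition~\ref{prop_traces}, the image of our class in $\HH_0(C,M)$ comes from $\HH_0(C,F\boxtimes G)$ under some morphism $F\boxtimes G\to M$. Applying $\HH(Z,-)$ and then $\tau_Z$, we get a morphism of $A$-bimodules
$$F\otimes_{Z^{\op}}G\to A^!\otimes\HH(Z,Z^*)\to A^!.$$
Since $\HH(C,-)=\HH(A,\HH(Z,-))$, the identity $\xi_A$ of $A^!$ factors through this morphism. Tensoring with $A^*$, we see that the diagonal $A$ is a summand of $F'\otimes_{Z^{\op}}G$, with $F'$ and $G$ perfect.

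The functor $N\mapsto F'\otimes_{Z^{\op}}N\otimes_{Z^{\op}}G$ on bimodules preserves external products of perfect modules. This gives the first inequality. Every object of $\Perf A$ is a summand of an object in the image of $-\otimes_{Z^{\op}}G\colon\Perf Z^{\op}\to\Perf A$. This gives the second. The splitting of the diagonal survives extension of scalars.
\end{proof}

\begin{prop}
\label{prop_lower}
Over any field one has $\LSdim(A)\le\Ddim(A)$.
\end{prop}
\begin{proof}
We may assume that $c=\LSdim(A)>0$. Fix $j\ge1$ and put $r=\lceil jc\rceil-1$. In characteristic zero let $Z=A^{\otimes j}$ and $\beta=\beta_Z$. In characteristic $p$ let $Z=A^{\otimes j}\otimes_{\F_p}Z_0$ and $\beta=\beta_{A^{\otimes j}}\otimes\beta_0$, so that $\sigma\beta=0$.

Over the prime field, $\xi_{W_2}$ lifts to a class $\xi'\in\THH_0(W_2,W_2^!)$. This is clear over $\Q$. Over $\F_p$ the obstruction lies in $\THH_{-3}(W_2,W_2^!)$, which is zero because $\HH(W_2,W_2^!)$ is $(-1)$-connective.

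Now apply Proposition~\ref{prop_compare} to the algebras $W_2^{\otimes r}$ and $Z$ and the class $\xi'^{\otimes r}\otimes\beta$. We get
$$jc-1\le r\le\Ddim(W_2^{\otimes r})\le\Ddim(Z)\le j\Ddim(A)+3.$$
Divide by $j$ and let $j\to\infty$.
\end{proof}

\begin{prop}
\label{prop_upper}
Statements \textup{(b)} and \textup{(c)} of Theorem~\ref{theorem_main} hold, also after any extension of the base field.
\end{prop}
\begin{proof}
(b) Here $\THH=\HH$, so $\xi_A\otimes\beta_Z$ lies over $\xi_A$ for any $Z$. For the diagonal dimension take $Z=W_2^{\otimes n}$. For the Rouquier dimension take $Z=W_2^{\otimes(n-1)}\otimes B_m$. Its Serre dimension $n-\frac2{m+1}$ exceeds $\USdim(A)$ for large $m$. In both cases we conclude by Proposition~\ref{prop_compare} and \eqref{eq_length}.

(c) Let $Z=Z_0\otimes_{\F_p}Z'$, where $Z'$ is one of the $\k$-algebras
$$W_2^{\otimes(\max(n,3)-3)},\qquad W_2^{\otimes(\max(n-1,3)-3)}\otimes B_m,\quad m\gg0.$$
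Then $\USdim(A)<\LSdim(Z)$. The class $\beta_0\otimes\beta_{Z'}$ is killed by $\sigma$, and $\k$ is the cone of $\sigma$ on $\Lambda$. So this class extends to a $\Lambda$-linear map $\k\to\THH(Z,Z^*)$. Its composition with $\tau_Z$ is the identity on $\pi_0$, hence is the identity of $\k$. Tensoring over $\Lambda$ with $\THH(A,A^!)$, we get a $\Lambda$-linear map
$$\HH(A,A^!)\to\THH(A\otimes Z,A^!\otimes Z^*).$$
It takes $\xi_A$ to a class $x$ lying over $\xi_A$. Since $\sigma$ acts by zero on the source, $\sigma x=0$. Again we conclude by Proposition~\ref{prop_compare} and \eqref{eq_length}.
\end{proof}

\section{Products of orbifold projective lines}
\label{section_orbifold}

A \emph{Geigle--Lenzing space} is a root stack of $\P^d$ along hyperplanes in general position. For $d=1$ it is an orbifold projective line. It has a tilting bundle, and its Serre functor is $-\otimes\omega[d]$, see \cite{HIMO}. The same then holds for products of such spaces. The next lemma gives cases in which the inequality of Proposition~\ref{prop_lower} is strict. For curves, compare \cite{Ol,BGR}.

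\begin{lemma}
\label{lemma_strict}
Let $\X$ be a product of Geigle--Lenzing spaces, of dimension $d>0$, whose canonical bundle has finite order. Then $\Ddim(\X\times(\P^1)^e)>d+e$ for any $e\ge0$.
\end{lemma}
\begin{proof}
We may assume that $\k$ is perfect. Put $n=d+e$. Let $L\subset\KK$ be the function fields of $(\P^1)^e$ and $\X\times(\P^1)^e$. Suppose that the diagonal dimension is at most $n$, and take $G$ and $C$ as in Lemma~\ref{lemma_bar}. Adding twists of $G$, we may assume that $G\cong G\otimes\omega_\X^{-1}$. Put $N=C^![n]=\hom(G,G\otimes\omega^{-1})$. The class $\xi_C\in\HH_n(C,N)$ is represented by a cycle of length $\le n$.

Let $C_\KK$ be the dg endomorphism algebra of the generic stalk of $G$, and let $V$ be the cohomology of this stalk. Trivializing $\omega$ at the generic point, we get a map $\HH_n(C,N)\to\HH_n(C_\KK,C_\KK)$. All Hochschild homology here is over $\k$. Since $C\to C_\KK$ is a localization, this map is identified with $\Hom_{C^e}(C,C)\to\Hom_{C^e}(C,C_\KK)$. So it does not kill $\xi_C$.

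Consider the spectral sequences of the filtration by length. For $C_\KK$ the second page is the Hochschild homology of the graded algebra $\End_\KK V$. By Morita invariance it is concentrated in internal degree zero. Hence the image of $\xi_C$ is detected by its component of length $n$, and the map of second pages
\begin{equation}
\label{eq_symbol}
\HH_n(H^\bul C,H^\bul N)\to\HH_n(\End_\KK V,\End_\KK V)
\end{equation}
is nonzero. From now on the subscript $n$ denotes length.

Let $\mathcal H$ be the sum of the cohomology sheaves of $G$ on $\X_L$. Let $E$ be the image of $\End\mathcal H$ in $\End_\KK V$. It is a graded algebra of finite dimension over $L$; let $J$ be its radical. The isomorphism $G\cong G\otimes\omega_\X^{-1}$ gives an automorphism $\theta$ of $V$ which normalizes $E$. The map \eqref{eq_symbol} factors through $\HH_n(E,E\theta)$.

Both $E$ and $\theta$ preserve the flag of subspaces $J^iV$. The algebra of all endomorphisms preserving this flag has the same Hochschild homology as its block diagonal quotient. In that quotient $J$ maps to zero. So \eqref{eq_symbol} factors through $\HH_n(E/J,(E/J)\theta)$. But $E/J$ is a product of graded matrix algebras over division algebras finite over $L$. As $\k$ is perfect, its Hochschild dimension over $\k$ is $e<n$. So this group is zero, a contradiction.
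\end{proof}

\begin{prop}
\label{prop_orbifold}
Theorem~\ref{theorem_orbifold} holds.
\end{prop}
\begin{proof}
By additivity, $\Sdim(\X)=d$. The derived category of $(\P^1)^d$ is admissible in that of $\X$, so $d\le\Rdim(\X)\le\Ddim(\X)$. The bound $\Rdim(\X)\le d$ is \cite[Prop. 6.1]{El} for $d=1$. It follows from Theorem~\ref{theorem_main} in the other stated cases. The bound $\Ddim(\X)\le d+1$ follows from Theorem~\ref{theorem_main} for $d\ge2$. For $d=1$ it holds because canonical algebras have global dimension at most $2$.

A domestic line is derived equivalent to an extended Dynkin quiver \cite{GL}, so its diagonal dimension is $1$. If all factors are domestic, we get $\Ddim(\X)\le d$.

Suppose some factor is not domestic. Lowering its multiplicities, we get a line $\X_0$ of type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. The canonical bundle of $\X_0$ has finite order. The derived category of $\X_0\times(\P^1)^{d-1}$ is admissible in that of $\X$. So $\Ddim(\X)>d$ by Lemma~\ref{lemma_strict}.
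\end{proof}

\begin{remark}
\label{remark_KS}
In characteristic zero the assumption on $\k$ is needed. Let $D$ be a derivation of $\k$. Apply it to the structure constants of a minimal $A_\infty$-model of $\hom(G,G)$. The result is a Hochschild cocycle whose components have arity at least $2$. Its class $\kappa\in\HH^2$ is the Kodaira--Spencer class, which does not depend on the generator $G$. So $\kappa^d$ is represented in arity at least $2d$. By Lemma~\ref{lemma_bar}, it vanishes if $\Ddim<2d$.

Now let $\X_0$ be of type $(2,2,2,2)$, with a cross-ratio not killed by $D$. Its class $\kappa_0$ is nonzero, and on $\X_0^d$ we have $\kappa^d=d!\,\kappa_0^{\otimes d}\ne0$. Hence $\Ddim(\X_0^d)=2d$.
\end{remark}

\section{Tensor powers of path algebras in Dynkin quivers of type $A$}
\label{section_powers}

\begin{prop}
\label{prop_mixed}
Let $A=B_{m_1}\otimes\ldots\otimes B_{m_n}$ with $n\ge1$ and all $m_i\ge2$. Put $c=\sum\frac{m_i-1}{m_i+1}$. Then $\Ddim(A)\ge\lfloor c\rfloor+1$ over any field. Equality holds if $\chr\k=0$ or $c\ge2$.
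\end{prop}
\begin{proof}
The algebra $A$ is defined over the prime field, and $\Sdim(A)=c$. So the upper bound follows from Theorem~\ref{theorem_main}.

Consider the Geigle--Lenzing space of dimension $m-1$ with $m+1$ hyperplanes, all of multiplicity $m+1$. Its canonical bundle has finite order. By \cite{HIMO}, its derived category is therefore equivalent to the graded singularity category of its coordinate ring, and the latter is equivalent to $\Perf B_m^{m+1}$.

Let $j$ be divisible by all $m_i+1$. Then $A^{\otimes j}$ is derived equivalent to a product of such spaces, of dimension $jc$. By Lemma~\ref{lemma_strict},
$$j\Ddim(A)\ge\Ddim(A^{\otimes j})>jc.\qedhere$$
\end{proof}

\begin{prop}
\label{prop_powers}
Let $m\ge2$ and $n\ge1$. In positive characteristic, assume that $(m,n)\ne(2,5),(4,3)$. Then $\Ddim(B_m^n)=\lfloor\Sdim(B_m^n)\rfloor+1$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop_mixed}, only the upper bound for $\Sdim<2$ is left. The algebras with $\Sdim<1$ are $B_m$ and $B_2^2$, and they have $\Ddim=1$ by \cite{El}. Apart from the two excluded algebras, those with $1\le\Sdim<2$ are $B_m^2$ for $m\ge3$, and $B_2^3$, $B_2^4$, $B_3^3$. One has $\Ddim(B_m^2)\le2$ by subadditivity. The other three have $\Ddim\le2$ by \cite[Prop. 7.2]{El}.
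\end{proof}

\begin{remark}
Theorem~\ref{theorem_main} also shows that the lower bounds for Rouquier dimension in \cite[Prop. 7.2]{El} are exact: $\Rdim(B_2^{3k})=\Rdim(B_3^{2k})=k$ over any field. The cases $k\le2$ are already in \cite{El}.
\end{remark}

\section{Two exceptional algebras}
\label{section_exceptions}

In this section $A$ is $B_2^5$ or $B_4^3$. Its Serre dimension is $5/3$ or $9/5$. By Proposition~\ref{prop_mixed} and Theorem~\ref{theorem_main}, its diagonal dimension is $2$ or $3$.

\begin{prop}
\label{prop_exceptions}
One has $\Ddim(A)=2$ if $\chr\k\ne2$, and $\Ddim(A)=3$ if $\chr\k=2$.
\end{prop}

We first make two computations, valid over any field.

\begin{lemma}
\label{lemma_HHB}
For $q\ge1$ the complex $\HH(A,S^{-q})$ is $(-2q)$-connective, except for
$$\HH(B_2^5,S^{-2})=\k[-5],\qquad\HH(B_4^3,S^{-4})=\k[-9].$$
Moreover, $\HH(A,S^{-1})=\k$ and $\HH(B_4^3,S^{-2})=\k[-3]$.
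\end{lemma}
\begin{proof}
Let $m$ be $2$ or $4$, and write $q=j(m+1)+i$ with $|i|\le m/2$. On $B_m$ one has $S^{m+1}\cong[m-1]$, see \cite[Prop. 4.1]{El}. So
$$\HH(B_m,S^{-q})=\HH(B_m,S^{-i})[-j(m-1)].$$
The complex $\HH(B_m,S^{-i})$ is $\k^m$ for $i=0$. For $i=1$ it is the Hochschild cohomology $\k$, and for $i=-1$ it is $\k$ by duality.

Let $m=4$ and $i=2$. The complex is the Hochschild cohomology of $S^{-1}$, that is, the fiber of
$$\bigoplus_{v=1}^4\hom(I_v,P_v)\to\bigoplus_{v=1}^3\hom(I_v,P_{v+1}).$$
Here $0=P_0\subset P_1\subset\ldots\subset P_4$ are the projective modules and $I_v=P_4/P_{v-1}$. The nonzero terms are $\hom(I_2,P_2)$, $\hom(I_3,P_3)$ and $\hom(I_2,P_3)$. Each is $\k[-1]$, and the first maps isomorphically to the third. So we get $\k[-1]$ for $i=2$, and $\k[1]$ for $i=-2$ by duality.

By the K\"unneth formula, $\HH(B_2^5,S^{-q})$ sits in cohomological degree $5j$, while $2q=6j+2i$. For $B_4^3$ the degree is $9j$ if $|i|\le1$, and $9j\pm3$ if $i=\pm2$, while $2q=10j+2i$. In both cases the degree exceeds $2q$ only for $j=1$, $i=-1$.
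\end{proof}

\begin{lemma}
\label{lemma_HHW}
The complex $\HH(W_3,S^q)$ is $q$-connective for $q\ge2$.
\end{lemma}
\begin{proof}
As the quiver is not Dynkin, $(S^{-1}[1])^j$ is the $j$-th graded component $\Pi_j$ of its preprojective algebra $\Pi$, see \cite{Ri}. So the dual complex $\HH(W_3,S^{-q})$ has cohomology $\HH^0(W_3,\Pi_{q-1})$ in degree $q-1$ and $\HH^1(W_3,\Pi_{q-1})$ in degree $q$. We must show that no nonzero element of $\Pi_{q-1}$ commutes with $W_3$.

The algebra $\Pi$ has arrows $x_i\colon0\to1$ and $x_i^*\colon1\to0$, $i=1,2,3$, with relations $\sum x_ix_i^*=\sum x_i^*x_i=0$. Order the paths of each length lexicographically, with $x_1>x_2>x_3$ and $x_2^*>x_1^*>x_3^*$. The leading words $x_1x_1^*$ and $x_2^*x_2$ of the relations do not overlap. So the paths avoiding them form a basis.

A commuting element has the form $z_0+z_1$, where $z_v$ is a combination of cycles at $v$ and $z_1x_i=x_iz_0$. Suppose it is nonzero. The equation for $i=3$ shows that both $z_v$ are nonzero, and that their leading words satisfy $w_1x_3=x_3w_0$. So $w_1$ begins with $x_3$. In the equation for $i=2$, the right side has leading word $x_2w_0$. All words on the left side are at most $w_1x_2<x_2w_0$. This is a contradiction.
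\end{proof}

In characteristic two we need the Frobenius with coefficients \cite{LM,KMN}. Let $\k$ be perfect of characteristic $2$, and let $M$ be a bimodule over a dg algebra $C$. Put
$$X_m=\THH(C,M^m),\qquad\bar X_m=\HH(C,M^m).$$
These are $\Cy_m$-equivariant $\Lambda$-modules, and $\bar X_m$ is the cone of $u$ on $X_m$. The Tate diagonal, applied to the cyclic bar construction, gives natural $\Cy_m$-equivariant maps $\varphi\colon X_m\to X_{2m}^{t\Cy_2}$. They are linear over the Frobenius of $\Lambda$. Without equivariance, the map for $(M,m)$ is the map for $(M^m,1)$.

The same construction applies to filtered rings and bimodules, and it doubles the filtration degree, as in \cite[Appendix A]{AMMN}. Filter $C$ and $M$ by their $w$-connective covers, $w\in\Z$. We obtain $w$-connective equivariant $\Lambda$-modules $\Fil^wX_m\to X_m$ and compatible maps
$$\varphi\colon\Fil^wX_m\to(\Fil^{2w}X_{2m})^{t\Cy_2}.$$
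The next lemma is a form of the non-commutative Cartier isomorphism, compare \cite{Ma}.

\begin{lemma}
\label{lemma_cartier}
Let $C$ be smooth and compact and let $M$ be perfect. Then $\varphi$ induces an equivalence $X_m[\sigma^{-1}]\to X_{2m}^{t\Cy_2}$.
\end{lemma}
\begin{proof}
We may assume that $m=1$. Both sides are exact functors of $M$, because the Tate construction kills the induced cross terms. So we may take $M=C^e$. The map of pairs $(\k,C)\to(C,C^e)$, $a\mapsto a\otimes1$, induces equivalences on $X_1$ and $X_2$. Using exactness again, we reduce to the pair $(\k,\k)$, which is covered by (T1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_exceptions}]
Characteristic zero is covered by Proposition~\ref{prop_powers}. Let $p$ be odd; we may take $\k=\F_p$. Since $\HH(A,A^!)=\k$, we have $\THH(A,A^!)\cong\Lambda$, and $\xi_A$ lifts to a class $\xi'$ in it. Take $Z=W_3\otimes W_3$. By Lemmas~\ref{lemma_HHB} and~\ref{lemma_HHW}, the complex $\HH(A,S^{-q})\otimes\HH(Z,S^q)$ is connective for $q=p,p^2,\ldots$ So Proposition~\ref{prop_compare} applies to $\xi'\otimes\beta_Z$, with condition (iii). Hence $\Ddim(A)\le2$.

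Now let $\chr\k=2$; we may assume that $\k$ is perfect. Suppose $\Ddim(A)\le2$. Take $C$ as in Lemma~\ref{lemma_bar}, and put $M=C^!$. The class $\xi_C$ has degree zero and length $\le2$. So it comes from $\Fil^{-2}X_1\otimes_\Lambda\k$, which is the part of the Hochschild complex of internal homological degree $\ge-2$. Since $\pi_{-3}\Fil^{-2}X_1=0$, it lifts further to a class $y_0\in\pi_0\Fil^{-2}X_1$.

The image of $y_0$ generates $X_1\cong\Lambda$. By Lemma~\ref{lemma_cartier}, the class
$$\varphi(y_0)\in\pi_0(\Fil^{-4}X_2)^{t\Cy_2}$$
has nonzero image in $X_2^{t\Cy_2}$. Its image in $\bar X_2^{t\Cy_2}$ is nonzero as well, because $u$ acts on $X_2^{t\Cy_2}$ by $2t^{-1}=0$.

For $A=B_2^5$ this is a contradiction. Indeed, the equivariant map $\Fil^{-4}X_2\to\bar X_2=\k[-5]$ is zero, since its source is $(-4)$-connective.

Let $A=B_4^3$. Then $\bar X_2=\k[-3]$ and $X_2\cong\Lambda[-3]$. Since $\pi_{-5}(\Fil^{-4}X_2)_{h\Cy_2}=0$, the class $t^2\varphi(y_0)$ lifts to $y_1\in\pi_{-4}(\Fil^{-4}X_2)^{h\Cy_2}$. By the above, $y_1$ has nonzero image in $\pi_{-4}\bar X_2^{h\Cy_2}=H^1(\Cy_2,\k)$.

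Put $Y=X_4^{t\Cy_2}$, and let $z\in\pi_{-4}Y^{h\Cy_2}$ be the image of $\varphi(y_1)$. By Lemma~\ref{lemma_cartier}, $\pi_{-4}Y=0$, and $\varphi$ identifies $\pi_{-3}X_2=\k$ with $\pi_{-3}Y$. So the homotopy fixed point spectral sequence gives a homomorphism
$$\pi_{-4}Y^{h\Cy_2}\to H^1(\Cy_2,\pi_{-3}Y)$$
which does not kill $z$. Hence $z$ is not divisible by $2$.

On the other hand, the equivariant map $\Fil^{-8}X_4\to\bar X_4=\k[-9]$ is zero. So $z$ vanishes in $(\bar X_4^{t\Cy_2})^{h\Cy_2}$. This means that $z$ is divisible by $\can(u)=2t^{-1}$, a contradiction.
\end{proof}

\end{document}
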